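\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}}
\newcommand{\CHt}{\widetilde{\mathrm{CH}}}

\begin{document}
\title{On Odd Torsion in Milnor-Witt Motives and Real Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Smith-Thom inequality has no analogue at odd primes: the mod \(p\) Betti numbers of the real locus of a smooth projective variety are not bounded in terms of the diffeomorphism type of its complex locus, nor in terms of its integral Chow motive. In fact, all mod \(2\) acyclic finite complexes of a given dimension occur, after a fixed suspension, as stable retracts of real loci of rational varieties with one and the same Chow motive. It follows that the Chow motive puts no bound on the odd torsion summands of the Milnor-Witt motive.
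\end{abstract}

\maketitle

\section{Introduction}
In this paper, a variety is a smooth, projective and geometrically connected scheme over \(\R\). Such a variety \(X\) has a Milnor-Witt motive (or MW-motive) \(\Z(X)\in\DMt(\R,\Z)\), whose image under the functor
\[\gamma^*:\DMt(\R,\Z)\longrightarrow\mathrm{DM}(\R,\Z)\]
is its integral Chow motive \(M(X)\) (see \cite{BCDFO}). The latter determines the cohomology groups of \(X(\C)\), while the former also sees those of the manifold \(X(\R)\). We ask how much is lost in passing from one to the other.

Fasel and Yang \cite{FY} showed that a Tate MW-motive decomposes into blocks of three kinds: \(\Z(i)[2i]\), \(\Z/2^t\eta(i)[2i]\) and \(\Z/\mathbf{s}[i]\). Here \(s\) is odd and \(\mathbf{s}=\sum_{j=0}^{s-1}\epsilon^j\), with \(\epsilon=-\langle-1\rangle\). The number of blocks of the first two kinds is bounded by the rank of the Chow groups. Those of the third kind are killed by \(\gamma^*\), and they account for the odd torsion in the homology of \(X(\R)\). If \(X\) is paved by affine spaces, as are the \(\mathbb{G}_m\)-varieties of \cite{FY}, their number at each prime is still at most the number of cells. Is there any such bound for a general variety?

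This is the motivic form of a basic question on the topology of real varieties. Write \(b(-,F)\) for the total Betti number with coefficients in a field \(F\). The first of the restrictions that \(X(\C)\) imposes on \(X(\R)\) (see \cite{DK} for a survey) is the Smith-Thom inequality \cite{T}
\begin{equation}\label{ST}
b(X(\R),\F_2)\leq b(X(\C),\F_2).
\end{equation}
For an odd prime \(p\), one can bound \(b(X(\R),\F_p)\) in terms of the degrees of equations of \(X\) \cite{Mi}. One would like to know whether the topology of \(X(\C)\) is enough (we recall this question being attributed to Gromov, but have no precise reference). Our first result (Theorem \ref{manifold}) says that no invariant of the smooth manifold \(X(\C)\) gives a bound.

\begin{theorem}\label{A}
For every odd \(m\geq3\), there is a closed simply connected smooth \(8\)-manifold \(\mathcal{M}\) with the following property. For every \(N\), there is a fourfold \(W\) such that \(W(\C)\) is diffeomorphic to \(\mathcal{M}\) and \((\Z/m)^N\) is a direct summand of \(\H_1(W(\R),\Z)\).
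\end{theorem}

If we fix the motive instead of the manifold, all odd integers can be treated at once (Theorem \ref{fourfold}). Let \(E\) be the real elliptic curve \(\C/(\Z+i\Z)\).

\begin{theorem}\label{B}
For every odd \(m\geq 3\) and every \(N\), there is a fourfold \(X\) with the integral Chow motive and the integral cohomology ring of \(E\times\PP^1\times\PP^2\) such that \((\Z/\mathbf{m}[2])^N\) is a direct summand of \(\Z(X)\).
\end{theorem}

In higher dimension, every stable homotopy type that is invisible modulo \(2\) occurs (Theorem \ref{universal}). This is a stable counterpart, for projective varieties, of Jones's converse to Smith theory \cite{J}.

\begin{theorem}\label{C}
For every \(k\), there is a variety \(V\) with torsion-free cohomology and with the following property. If \(K\) is a finite complex of dimension at most \(k\) with \(\widetilde{\H}_*(K,\F_2)=0\), there is an \(\R\)-rational variety \(W\) with \(M(W)\cong M(V)\) such that \(\Sigma^{2k+7}K\) is a stable retract of \(W(\R)_+\).
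\end{theorem}

We deduce in Corollary \ref{converse} that \eqref{ST} is the only restriction of its kind. A family of finitely generated graded groups in a bounded range of degrees occurs, up to shift and as direct summands, in the homology of real loci of varieties with a fixed Chow motive if and only if its ranks modulo \(2\) are bounded.

Odd torsion in real loci is not new. It occurs for toric varieties \cite{CP}, and its \emph{order} is easily made large using the Euler class of a rank two bundle, as in \cite[\S4]{FY} and \cite{DFM}. These constructions do not make the \emph{number} of cyclic summands large compared to \(b(X(\C),\F_2)\), and that is the point here.

Our varieties are built from quotients \((E\times Y)/G\), where the finite group \(G\) acts on \(E\) by translations. Over \(\C\), Corr\^ea and Koll\'ar \cite{CK} discovered that such a quotient can hide vanishing cycles from integral cohomology. Their examples use sums of powers with coprime exponents in weighted projective spaces, and they are made simply connected by a blow-up in \cite{CKSW}. On the complex side, Section \ref{fake} is a variant of their construction, and the varieties \(X_N\) of Section \ref{kummer} are rational cohomology tori in the sense of \cite{DJL} (see also \cite{SW}). These works do not consider real structures.

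The new idea is that the two periods of \(E\) play different roles over \(\R\). Consider the singularity \(x^m+y^m+w^2\), with \(x\) and \(y\) complex conjugate. We let the imaginary period change the sign of \(w\), which hides the vanishing cycles of the complex locus at odd primes. The two periods together act on \((x,y)\) through \(\mu_m\times\mu_m\), which hides them at the prime \(2\). The real locus, however, only feels the real period. It acts on the real vanishing cycles by a rotation of order \(m\), with coinvariants \(\Z/m\). So each real singular point gives torsion in \(X(\R)\) at no cost in \(X(\C)\). The global models below are chosen so that no computation of vanishing cycles is needed.

The following notation is used throughout:
\[\begin{array}{c|c}
\Z(X),\ M(X)&\textrm{MW-motive and Chow motive of }X\\
\H^*(X,-)&\textrm{Singular cohomology of }X(\C)\\
m,\ \zeta&\textrm{An odd integer }\geq3\textrm{, and }\exp(2\pi i/m)\\
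E[c]&\textrm{The \(c\)-torsion subgroup scheme of }E\\
P_m&\textrm{The Moore space }S^1\cup_me^2\\
U^{\infty}&\textrm{One-point compactification of }U\\
K^{\vee}&\textrm{Spanier-Whitehead dual of }K
\end{array}\]

\section{Odd Torsion Motives and Elliptic Twists}

\subsection{Reminders on real realization}
We say that a pointed space or spectrum is a \emph{stable retract} of another if it is a retract in the stable homotopy category \(\mathrm{SH}\).

\begin{lemma}\label{half}
Let \(K,A\) be objects of \(\mathrm{SH}\) or of \(\DMt(\R,\Z)\), and suppose that \(\mathrm{id}_K\) is killed by an odd integer. If \(K\) is a retract of \(A[1/2]\), then it is a retract of \(A\).
\end{lemma}
\begin{proof}
Odd integers act invertibly on the cone of \(A\to A[1/2]\). So there are no nonzero maps, in either direction, between \(K\) and a shift of this cone. Hence \([K,A]=[K,A[1/2]]\) and \([A[1/2],K]=[A,K]\).
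\end{proof}

For an object \(A\) of \(\mathrm{SH}(\R)\) or of \(\DMt(\R,\Z)\), the involution \(\epsilon\) gives a decomposition \(A[1/2]=A^+\oplus A^-\), where \(\epsilon=-1\) on \(A^+\) and \(\epsilon=1\) on \(A^-\). The Hopf element \(\eta\) is invertible on \(A^-\). By a theorem of Bachmann \cite{B}, the real realization functor, which sends \(\Sigma^\infty X_+\) to \(\Sigma^\infty X(\R)_+\), induces an equivalence \(\mathrm{SH}(\R)^-\simeq\mathrm{SH}[1/2]\).

\begin{proposition}\label{mw}
Let \(X\) be a variety, and suppose that \(\oplus_j\Z/s_j\), with all \(s_j\) odd, is a direct summand of \(\H_i(X(\R),\Z)\). Then \(\oplus_j\Z/\mathbf{s}_j[i]\) is a direct summand of \(\Z(X)\), and \(\oplus_j\Z/s_j\) is a direct summand of the Chow-Witt group \(\CHt^{i+1}(X)\).
\end{proposition}
\begin{proof}
For odd \(s\), we have \(\mathbf{s}=\frac{s+1}2+\frac{s-1}2\epsilon\) and \(\mathbf{s}\cdot(\frac{s+1}2-\frac{s-1}2\epsilon)=s\). So \(s^2\) kills the identity of \(\Z/\mathbf{s}\). As \(\mathbf{s}\) acts by \(1\) on \(\Z^+\) and by \(s\) on \(\Z^-\), we get \(\Z/\mathbf{s}=\Z^-/s\).

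By Bachmann's theorem, \(\Sigma^\infty X_+\) and the constant spectrum \(\Sigma^\infty X(\R)_+\) have isomorphic minus parts. Passing to MW-motives, we obtain
\[\Z(X)^-\cong C_*(X(\R),\Z)\otimes\Z^-.\]
The singular complex is quasi-isomorphic to the sum of its shifted homology groups, so the first claim follows from Lemma \ref{half}. For the second, recall that \(\CHt^{i+1}(X)=[\Z(X),\Z(i+1)[2i+2]]\). Since \(\Z^-(1)[1]\cong\Z^-\), \([\Z^-,\Z^-]=\mathbf{W}(\R)[1/2]=\Z[1/2]\) and \([\Z^-,\Z^-[1]]=0\), we have
\[[\Z/\mathbf{s}[i],\Z(i+1)[2i+2]]=[\Z^-/s,\Z^-[1]]=\Z/s.\qedhere\]
\end{proof}

\subsection{Twisting by an elliptic curve}
Set \(G=E[2m]=E[2]\times E[m]\). Its complex points are
\[g_{a,b}=\frac{a+ib}{2m},\qquad a,b\in\Z/2m,\]
and complex conjugation sends \(g_{a,b}\) to \(g_{a,-b}\).

\begin{definition}
Let \(Y\) be a smooth projective real scheme with an action of \(G\). We denote by \(E\times^GY\) the quotient of \(E\times Y\) by the free action \(g(e,y)=(e-g,gy)\). If \(Z\) is a topological space on which the cyclic group generated by \(g_{1,0}\) acts, we set in the same way
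\[T(Z)=(\R/\Z\times Z)/\langle g_{1,0}\rangle.\]
This is the mapping torus of \(g_{1,0}\).
\end{definition}

The scheme \(X=E\times^GY\) is smooth and projective, and \([e,y]\mapsto 2me\) makes it a fibre bundle over \(E\) with fibre \(Y\). The group \(E\) acts on \(X\) through the first factor, and we have \(g\cdot[e,y]=[e,gy]\) for \(g\in G\).

\begin{proposition}\label{twist}
Let \(X=E\times^GY\), let \(c\in\{2,m\}\) and let
\[\pi:X\longrightarrow X/E[c]=E\times^G(Y/E[c])\]
be the quotient map.
\begin{enumerate}
\item The map \(\pi\) induces an isomorphism on \(\H^*(-,\Z[1/c])\).
\item If \(Y/E[c]\) is smooth and \(E[c]\) acts freely on a dense open subset of \(Y\), then \(M(\pi)\) is an isomorphism of Chow motives with coefficients in \(\Z[1/c]\).
\item The space \(T(Y(\R))\) is a union of connected components of \(X(\R)\).
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
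\item The cohomology of the quotient is the invariant part of \(\H^*(X,\Z[1/c])\), and the connected group \(E(\C)\) acts trivially on cohomology.
\item The map \(\pi\) is finite and flat of degree \(c^2\), so \(\pi\circ{}^t\pi=c^2\) as correspondences. The other composite \({}^t\pi\circ\pi\) is the sum of the graphs of the elements of \(E[c]\). This is the image of the zero-cycle \([E[c]]\) under the homomorphism
\[\mathrm{CH}_0(E)\longrightarrow\mathrm{CH}_*(X\times X),\qquad \alpha\longmapsto(\mathrm{pr}_2,\mathrm{act})_*(\alpha\times[X]).\]
The \(c\)-torsion points of \(E\) add up to zero, so \([E[c]]=c^2[0]\) in \(\mathrm{Pic}(E)\subseteq\mathrm{Pic}(E_\C)\). Hence \({}^t\pi\circ\pi=c^2\).
\item Every point of the component \(\R/\Z\) of \(E(\R)\) is of the form \(2me\) with \(e\in\R/\Z\), and \(y\mapsto[e,y]\) is a real isomorphism from \(Y\) to the fibre over this point. So \(T(Y(\R))\) is the preimage of \(\R/\Z\) in \(X(\R)\).\qedhere
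\end{enumerate}
\end{proof}

\section{Varieties with the Motive of a Projective Bundle}\label{fake}

\subsection{The construction}
Let \(n\geq1\), let \(d\) be a positive multiple of \(6\), and let \(f_1,f_2\) be real forms of degree \(2md\) in \(t=(t_0,\dots,t_n)\). We regard them as functions on \(\RP^n\) by restriction to the unit sphere.

\begin{definition}
The pair \((f_1,f_2)\) is \emph{admissible} if the four forms \(f_1\), \(f_2\), \(f_1\pm if_2\) define smooth hypersurfaces of \(\PP^n_\C\), the first two of these meet transversally, and \(f_2>0\) on \(\RP^n\).
\end{definition}

\begin{lemma}\label{approx}
Let \(U\subseteq\RP^n\) be the interior of a compact smooth submanifold of codimension \(0\). For some \(d\), there is an admissible pair such that \(\{f_1>0\}\) is homeomorphic to \(U\).
\end{lemma}
\begin{proof}
Write \(U=\{\psi>0\}\) for a smooth function \(\psi\) having \(0\) as a regular value. We can approximate \(\psi\) in the \(C^1\)-topology by an even polynomial on the sphere, and make this polynomial homogeneous of any large even degree using powers of \(|t|^2\). This gives \(f_1\) with \(\{f_1>0\}\) isotopic to \(U\), and we take \(f_2=|t|^{2md}\). By Bertini's theorem, the smoothness and transversality conditions hold on a nonempty Zariski open set of pairs. They are therefore satisfied after a small real perturbation.
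\end{proof}

Fix an admissible pair. Let \(\widehat Y\subseteq(\C^{n+1}\setminus0)\times(\C^5\setminus0)\) be the subscheme of points \((t;x,y,w_1,w_2,z)\) defined by \(F_1=F_2=0\), where
\[F_1=w_1^2-\frac{x^m+y^m}{2}-f_1(t)z^{2m},\qquad F_2=w_2^2-\frac{x^m-y^m}{2i}-f_2(t)z^{2m}.\]
It has the real structure \((t;x,y,w_1,w_2,z)\mapsto(\bar t;\bar y,\bar x,\bar w_1,\bar w_2,\bar z)\). The split torus \(\mathbb{G}_m^2\) and the group \(G\) act on it by
\begin{align*}
(\lambda,\nu)\cdot(t;x,y,w_1,w_2,z)&=(\lambda t;\nu^2x,\nu^2y,\nu^mw_1,\nu^mw_2,\lambda^{-d}\nu z),\\
g_{a,b}\cdot(t;x,y,w_1,w_2,z)&=(t;\zeta^{a+b}x,\zeta^{-a+b}y,(-1)^bw_1,(-1)^aw_2,z).
\end{align*}
These actions commute and are defined over \(\R\). As \(m\) is odd, \(E[m]\) acts as the full group \(\mu_m\times\mu_m\) on \((x,y)\), and \(E[2]\) acts as the full group of sign changes on \((w_1,w_2)\). We set
\[Y=\widehat Y/\mathbb{G}_m^2,\qquad X=E\times^GY.\]
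Note that \(Y\) is a closed subscheme of a bundle over \(\PP^n\) with fibre \(\PP(2,2,m,m,1)\), hence it is projective.

\begin{lemma}\label{smooth}
The torus acts freely on \(\widehat Y\), and \(Y\) is smooth of pure dimension \(n+2\). The quotients \(Y/E[2]\) and \(Y/E[m]\) are the \(\PP^2\)-bundles over \(\PP^n\) with fibre coordinates \((x:y:z^2)\) and \((w_1:w_2:z^m)\), respectively. Both \(E[2]\) and \(E[m]\) act freely on a dense open subset of \(Y\).
\end{lemma}
\begin{proof}
On \(\{z=0\}\) we have \(x^m=w_1^2+iw_2^2\) and \(y^m=w_1^2-iw_2^2\). So at a point of \(\widehat Y\) with \(z=0\), at most one of \(x,y,w_1,w_2\) vanishes. If \((\lambda,\nu)\) fixes a point, then \(\lambda=1\), and either \(z\neq0\) or \(\nu^2=\nu^m=1\). In both cases \(\nu=1\).

Suppose that for some \((\alpha_1,\alpha_2)\neq0\) the differential of
\[\alpha_1F_1+\alpha_2F_2=\alpha_1w_1^2+\alpha_2w_2^2-\tfrac{\alpha_1-i\alpha_2}2x^m-\tfrac{\alpha_1+i\alpha_2}2y^m-(\alpha_1f_1+\alpha_2f_2)z^{2m}\]
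vanishes at a point of \(\widehat Y\). Then each of the first four terms vanishes there. At most one of their coefficients is zero, so at least three of \(x,y,w_1,w_2\) vanish, and thus \(z\neq0\). It follows that \(\alpha_1f_1+\alpha_2f_2\) vanishes at \(t\) together with its differential. If one of the four coefficients is zero, this contradicts the smoothness of one of the four hypersurfaces. Otherwise \(x=y=w_1=w_2=0\), so \(f_1(t)=f_2(t)=0\), and this contradicts transversality. Hence \(\widehat Y\) and \(Y\) are smooth of the expected dimension.

By the first paragraph, the two maps to \(\PP^2\)-bundles are everywhere defined. Given \((t;x,y,z^2)\), the equations determine each of \(w_1,w_2,z\) up to sign, and \(\nu=-1\) changes the three signs at once. Given \((t;w_1,w_2,z^m)\), they determine each of \(x,y,z\) up to \(\mu_m\), and \(\nu\in\mu_m\) acts on these by \((\nu^2,\nu^2,\nu)\). So both maps are finite and surjective, their fibres are the orbits of \(E[2]\) and \(E[m]\) respectively, and the general orbits are free. As the targets are normal, they are the quotients.
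\end{proof}

\begin{proposition}\label{motive}
The scheme \(X\) is a variety of dimension \(n+3\), and
\[M(X)\cong M(E\times\PP^n\times\PP^2).\]
If \(n=1\), then \(\H^*(X,\Z)\cong\H^*(E\times\PP^1\times\PP^2,\Z)\) as graded rings.
\end{proposition}
\begin{proof}
Let \(h\in\mathrm{CH}^1(X)\) be the class of the divisor \(z=0\). The projection \(X\to B:=E\times\PP^n\) and the classes \(1,h,h^2\) define a morphism
\[\varphi:M(X)\longrightarrow M(B)\oplus M(B)(1)[2]\oplus M(B)(2)[4]=M(B\times\PP^2).\]
By Lemma \ref{smooth}, \(Y/E[2]\) and \(Y/E[m]\) are projectivizations of \(G\)-equivariant vector bundles of rank three on \(\PP^n\). Hence \(X/E[2]\) and \(X/E[m]\) are projectivizations of vector bundles on \(B\). The last fibre coordinate defines a relative hyperplane in \(X/E[c]\), whose class pulls back to \(ch\) on \(X\). By the projective bundle formula \cite{Ma} and Proposition \ref{twist}, \(\varphi\) becomes an isomorphism after inverting \(c\), for \(c=2\) and for \(c=m\). These integers are coprime, so \(\mathrm{Hom}(A,\varphi)\) is bijective for every Chow motive \(A\), and \(\varphi\) is an isomorphism.

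Taking Betti realizations, we see that \(\H^*(X,\Z)\) is free over \(\H^*(B,\Z)\) with basis \(1,h,h^2\). In particular it is torsion-free and \(X(\C)\) is connected. Let \(\ell\) be the hyperplane class of \(\PP^n\). Since \(x^m/(z^{2m}t_0^{2md})\) is a rational function on \(X_\C\), the divisor \(x=0\) has cohomology class \(2(h+d\ell)\), and the same holds for \(y=0\). As \(x,y,z\) have no common zero, we get \(h(h+d\ell)^2=0\). For \(n=1\) this reads \((h+\frac{2d}3\ell)^3=0\), which gives the last statement.
\end{proof}

\subsection{The real locus}
The motive of \(X\) does not depend on \(m\), \(f_1\) or \(f_2\). The real locus remembers both \(m\) and the region \(U=\{f_1>0\}\subseteq\RP^n\).

\begin{proposition}\label{real}
The space \(U^\infty\wedge P_m\) is a stable retract of \(X(\R)_+\).
\end{proposition}
\begin{proof}
All spaces and inclusions in this proof are semi-algebraic, hence can be triangulated. By Hilbert's Theorem 90, \(Y(\R)=\widehat Y(\R)/(\R^\times)^2\). We normalize \(|t|=1\), and note that \(\lambda=-1\) acts only on \(t\) since \(d\) is even. So \(Y(\R)\) is the quotient by \(\nu\in\R^\times\) of the set of \((t;x,w_1,w_2,z)\in\RP^n\times((\C\times\R^3)\setminus0)\) such that
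\[w_1^2=\mathrm{Re}(x^m)+f_1(t)z^{2m},\qquad w_2^2=\mathrm{Im}(x^m)+f_2(t)z^{2m}.\]

Let \(\tau=g_{m,0}\), which only changes the sign of \(w_2\), and let \(\overline Y=Y(\R)/\tau\). On \(T(Y(\R))\), the involution \(\tau\) acts as the element \(1/2\) of the circle \(\R/\Z\), so it is homotopic to the identity. Therefore \(T(Y(\R))\to T(\overline Y)\) is an isomorphism on \(\Z[1/2]\)-homology. By Lemma \ref{half} and Proposition \ref{twist}, it suffices to show that \(U^\infty\wedge P_m\) is a stable retract of \(T(\overline Y)_+\).

We have a partition \(\overline Y=Z\sqcup\Omega\sqcup\Omega'\), where \(Z\) is the closed subset \(w_1z=0\), and \(\Omega,\Omega'\) are the open subsets \(\{z=1,w_1>0\}\) and \(\{z=1,w_1<0\}\). The involution \(\sigma:w_1\mapsto-w_1\) commutes with \(g_{1,0}\) and exchanges \(\Omega\) and \(\Omega'\). It fixes \(Z\) pointwise, because on \(\{z=0\}\) it is the composite of \(\tau\) and \(\nu=-1\). So the identity on \(Z\cup\Omega'\) and \(\sigma\) on \(Z\cup\Omega\) define an equivariant retraction of \(\overline Y\) onto \(Z\cup\Omega'\). Consequently
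\[T(\Omega)^\infty=T(\overline Y)/T(Z\cup\Omega')\]
is a stable retract of \(T(\overline Y)_+\).

Eliminating \(w_1\) and \(\pm w_2\), we find
\[\Omega=\{(t,x)\in\RP^n\times\C\mid\mathrm{Re}(x^m)>-f_1(t),\ \mathrm{Im}(x^m)\geq-f_2(t)\},\]
with \(g_{1,0}\) acting by \(x\mapsto\zeta x\). Let \(S\subseteq\Omega\) be the closed subset where \(x^m\in(-\infty,0]\). The map \(x\mapsto u=x^m\) is a trivial covering over \(\C\setminus(-\infty,0]\). So \(\Omega\setminus S\) consists of \(m\) copies of \(Q\setminus Q'\), where
\begin{align*}
Q&=\{(t,u)\mid\mathrm{Re}(u)>-f_1(t),\ \mathrm{Im}(u)\geq-f_2(t)\}\cong\RP^n\times\R\times[0,\infty),\\
Q'&=\{(t,u)\mid u\in\R,\ -f_1(t)<u\leq0\}\cong U\times[0,1).
\end{align*}
Here \(Q'\) is a closed subset of \(Q\) because \(f_2>0\). A half-open interval has no compactly supported cohomology. Hence the same holds for \(Q\), \(Q'\), \(Q\setminus Q'\) and, by the Wang sequence, for \(T(\Omega\setminus S)\). It follows that the inclusion \(T(S)^\infty\to T(\Omega)^\infty\) is a stable equivalence.

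Finally, dividing \(x\) by \(f_1(t)^{1/m}\) identifies \(S\) equivariantly with the product of \(U\) and the open star \(S_0=\{x\mid x^m\in(-1,0]\}\), whose \(m\) rays are permuted cyclically. The space \(T(S_0)\) is the open mapping cylinder of the connected \(m\)-fold covering of the circle. So \(T(S_0)^\infty=P_m\) and \(T(S)^\infty=U^\infty\wedge P_m\).
\end{proof}

\begin{theorem}\label{fourfold}
For every odd \(m\geq3\) and every \(N\), there is a fourfold \(X\) with the integral Chow motive and the integral cohomology ring of \(E\times\PP^1\times\PP^2\), such that \((\Z/m)^N\) is a direct summand of both \(\H_2(X(\R),\Z)\) and \(\CHt^3(X)\), and \((\Z/\mathbf{m}[2])^N\) is a direct summand of \(\Z(X)\).
\end{theorem}
\begin{proof}
Apply Lemma \ref{approx} with \(n=1\) to a union \(U\) of \(N\) open intervals with disjoint closures. Then \(U^\infty\wedge P_m\) is a wedge of \(N\) copies of \(\Sigma P_m\), and we conclude by Propositions \ref{motive}, \ref{real} and \ref{mw}.
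\end{proof}

\subsection{Rational varieties}
To obtain rational varieties, we blow up a projective space along \(X\). The next lemma is the topological version of the formula of \cite[\S5]{FY} for centers of even codimension.

\begin{lemma}\label{blowup}
Let \(X\subseteq\PP^q\) be a subvariety of even codimension \(r\geq2\) and let \(W=Bl_X(\PP^q)\). The inclusion \(\RP^q\setminus X(\R)\subseteq W(\R)\) is an isomorphism on \(\Z[1/2]\)-homology.
\end{lemma}
\begin{proof}
By the Thom isomorphism, the relative homology is a shift of the homology of the real exceptional divisor, twisted by the orientations of its normal bundle. This divisor is an \(\RP^{r-1}\)-bundle over \(X(\R)\). The twisted homology of a fibre is the part of \(\H_*(S^{r-1},\Z[1/2])\) on which the antipodal map acts by \(-1\), and this is zero as \(r\) is even.
\end{proof}

\begin{theorem}\label{universal}
For every \(k\), there is a variety \(V\) of dimension \(4k+10\), with \(\H^*(V,\Z)\) torsion-free, which has the following property. If \(K\) is a finite complex of dimension at most \(k\) with \(\widetilde{\H}_*(K,\F_2)=0\), there is an \(\R\)-rational variety \(W\) with \(M(W)\cong M(V)\) such that \(\Sigma^{2k+7}K\) is a stable retract of \(W(\R)_+\).
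\end{theorem}
\begin{proof}
The reduced integral homology of \(K\) is finite of odd order, so the identity of \(\Sigma^\infty K\) is killed by some odd \(m\geq3\). Hence \(K^\vee\wedge P_m\simeq\Sigma K^\vee\vee\Sigma^2K^\vee\).

Put \(n=2k+1\). We may suppose that \(K\) is a simplicial complex embedded in \(\R^n\subseteq\RP^n\). Let \(U\) be the interior of a smooth regular neighborhood of \(K\). By Atiyah duality \cite{A}, \(U^\infty\) is stably equivalent to \(\Sigma^n(K_+)^\vee\). So Lemma \ref{approx} and Propositions \ref{motive} and \ref{real} give a variety \(X\) of dimension \(2k+4\), with the motive of \(E\times\PP^n\times\PP^2\), such that \(\Sigma^{n+1}K^\vee\) is a stable retract of \(X(\R)_+\).

Put \(q=4k+10\). The square of a very ample line bundle on \(X\) has sections without real zeros, such as the sum of the squares of a basis, and these form an open set. Since \(q>2\dim X\), a general choice of \(q+1\) sections defines an embedding. So we can embed \(X\) in \(\PP^q\) with \(X(\R)\subseteq\R^q\). The codimension is \(2k+6\). The variety \(W=Bl_X(\PP^q)\) is rational over \(\R\), and by \cite{Ma}
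\[M(W)\cong M(\PP^q)\oplus\bigoplus_{i=1}^{2k+5}M(E\times\PP^n\times\PP^2)(i)[2i].\]
This is the motive of the blow-up \(V\) of \(\PP^q\) along a copy of \(E\times\PP^n\times\PP^2\), which has torsion-free cohomology.

By Alexander duality, \(\R^q\setminus X(\R)\) is stably equivalent to \(\Sigma^{q-1}(X(\R)_+)^\vee\). So it has \(L=\Sigma^{q-n-2}K=\Sigma^{2k+7}K\) as a stable retract. In the cofibre sequence
\[S^{q-1}\longrightarrow\R^q\setminus X(\R)\longrightarrow S^q\setminus X(\R),\]
the first map is split by radial projection from a point of \(X(\R)\), which is nonempty by the proof of Proposition \ref{real}. Hence \(\mathrm{id}_L=\alpha+\alpha'\), where \(\alpha\) factors through the second map and \(\alpha'\) factors through \(S^{q-1}\). The reduced homology of \(L\) is torsion, so \(\alpha'\) vanishes on it and \(\alpha\) is a stable equivalence. Collapsing the hyperplane at infinity shows that the second map factors through \(\RP^q\setminus X(\R)\). Thus \(L\) is a stable retract of \(\RP^q\setminus X(\R)\), and we conclude by Lemmas \ref{blowup} and \ref{half}.
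\end{proof}

\begin{corollary}\label{converse}
Let \(\mathcal{A}\) be a set of finitely generated graded abelian groups concentrated in degrees \(0,\dots,k\). The following are equivalent:
\begin{enumerate}
\item The dimension of \(A\otimes\F_2\) is bounded for \(A\in\mathcal{A}\).
\item There are a variety \(V\) and an integer \(j\) such that every \(A\in\mathcal{A}\) is a direct summand of \(\H_{*+j}(W(\R),\Z)\) for some variety \(W\) with \(M(W)\cong M(V)\).
\end{enumerate}
\end{corollary}
\begin{proof}
Since \(M(W)\) determines \(b(W(\C),\F_2)\), (2) implies (1) by \eqref{ST}.

Suppose that \(\dim A\otimes\F_2\leq b\) for all \(A\in\mathcal{A}\). The odd torsion of \(A\), shifted by one, is the reduced homology of a wedge of Moore spaces of dimension at most \(k+2\). So Theorem \ref{universal} realizes it in a variety \(W_0\), with a motive and a shift \(j\geq2\) independent of \(A\). What remains of \(A\) is, in each degree \(i\), a sum of at most \(b\) groups \(\Z\) or \(\Z/2^r\).

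Let \(Q_l\) be the quadric with real locus \(S^l\). Then \(Q_{i+j}\) provides a summand \(\Z\) in degree \(i+j\). The quadric \(Q_2\) is the Weil restriction of \(\PP^1_\C\). Let \(R_r\) be the projectivization of the push-forward of \(\mathcal{O}(2^{r-1},0)\) along \((Q_2)_\C\to Q_2\). Then \(M(R_r)\cong M(Q_2\times\PP^1)\), and \(R_r(\R)\) is a circle bundle over \(S^2\) with Euler number \(\pm2^r\). So \(R_r\times Q_{i+j-1}\) provides a summand \(\Z/2^r\) in degree \(i+j\).

We take for \(W\) the product of \(W_0\) with, for each \(i\), exactly \(b\) factors \(Q_{i+j}\) and \(b\) factors \(R_r\times Q_{i+j-1}\) with suitable values of \(r\). Its motive does not depend on \(A\). The sum of the reduced homologies of the factors is a direct summand of the homology of a product, so (2) holds.
\end{proof}

In particular, by Proposition \ref{mw}, all finite sums of blocks \(\Z/\mathbf{s}[i]\) with \(0\leq i\leq k\) occur, after a fixed shift, as direct summands of the MW-motives of varieties with a fixed Chow motive.

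\section{Real Structures on a Fixed Manifold}\label{kummer}
The previous construction gives no control on Pontryagin classes. To fix the diffeomorphism type, we replace \(Y\) by \'etale covers of a product of curves, and then kill the fundamental group by a Kummer construction. In this section \(m\) is fixed and \(N\) runs through the odd positive integers.

\subsection{The construction}
Choose a point \(\beta_0\in E(\C)\) of infinite order and put \(\beta=m\beta_0\). By Abel's theorem, there is a rational function \(\phi\) on \(E_\C\) with \(\phi(0)=1\) and divisor
\[(\beta)-(-\beta)-m(\beta_0)+m(-\beta_0).\]
It satisfies \(\phi(-e)=\phi(e)^{-1}\). Put \(\bar\phi(e)=\overline{\phi(\bar e)}\), and let \(\wp\) be the Weierstrass function. Consider the smooth projective curves defined by
\[C:\ x^m=\phi(e_1),\qquad\overline C:\ y^m=\bar\phi(e_2),\qquad D:\ w^2=\wp(e_3)-\wp(1/4).\]
They are cyclic covers of \(E\), totally ramified over \(\pm\beta\), \(\pm\bar\beta\) and \(\pm1/4\) respectively, and unramified elsewhere. We endow \(C\times\overline C\times D\) with the real structure
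\[(e_1,e_2,e_3;x,y,w)\longmapsto(\bar e_2,\bar e_1,\bar e_3;\bar y,\bar x,\bar w).\]
The following action of \(G\) and involution \(\iota\) are defined over \(\R\):
\begin{align*}
g_{a,b}\cdot(e_1,e_2,e_3;x,y,w)&=(e_1,e_2,e_3;\zeta^{a+b}x,\zeta^{-a+b}y,(-1)^bw),\\
\iota(e_1,e_2,e_3;x,y,w)&=(-e_1,-e_2,-e_3;x^{-1},y^{-1},w).
\end{align*}
We have \(\iota\circ g\circ\iota=g^{-1}\) for \(g\in G\). The kernel of the action is \(\{0,1/2\}\), and \(G/\{0,1/2\}\) is the Galois group of \(C\times\overline C\times D\to E^3\).

Next, we set
\[\Lambda_N=\{\lambda\in\Z[i]^3\mid\mathrm{Re}(\lambda_1+\lambda_2+\lambda_3)\equiv0\bmod N\},\qquad A_N=\C^3/\Lambda_N.\]
The lattice is stable under \(\lambda\mapsto(\bar\lambda_2,\bar\lambda_1,\bar\lambda_3)\), so the isogeny \(A_N\to E^3\) of degree \(N\) is compatible with the above real structure. We define
\[Y_N=(C\times\overline C\times D)\times_{E^3}A_N,\qquad X_N=E\times^GY_N.\]
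The involution \(\iota\) acts on \(Y_N\), through \(-1\) on \(A_N\), and on \(X_N\) by \([e,y]\mapsto[-e,\iota y]\).

Let \(A_N^\circ\subseteq A_N\) be the complement of the branch locus of \(Y_N\to A_N\), and let \(X_N^\circ\) be its preimage in \(X_N\). Then \(X_N^\circ\to A_N^\circ\) is a principal bundle under the elliptic curve \(E/\{0,1/2\}\). The \(64\) points of \(A_N[2]\) lie in \(A_N^\circ\), and \(\iota\) acts on the fibre over each of them by a map of the form \(e\mapsto e_0-e\). So \(\iota\) has exactly \(256\) fixed points in \(X_N(\C)\).

\begin{definition}
We denote by \(\widetilde X_N\) the blow-up of \(X_N\) along the fixed locus of \(\iota\), and we set \(W_N=\widetilde X_N/\iota\).
\end{definition}

This is a variety of dimension four. The double cover \(\kappa:\widetilde X_N\to W_N\) is branched along \(256\) disjoint divisors \(\Theta_j\cong\PP^3_\C\), each with normal bundle \(\mathcal{O}(-2)\).

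\subsection{The complex locus}
In this subsection, we identify varieties with their spaces of complex points.

\begin{proposition}\label{pi1}
The manifold \(W_N\) is simply connected.
\end{proposition}
\begin{proof}
In a space with an involution \(\iota\) and a fixed base point, call a based loop \(\omega\), parametrized by \(\R/\Z\), \emph{symmetric} if \(\omega(-s)=\iota\omega(s)\). Call a homotopy class symmetric if it contains a symmetric loop. Powers of a symmetric class are symmetric, and so are tuples of symmetric classes in a product.

We first show that \(\pi_1(A_N^\circ,0)\) is generated by symmetric classes. Let \(\Gamma_1,\Gamma_2,\Gamma_3\) be the fundamental groups at \(0\) of the complements in \(E\) of \(\{\pm\beta\}\), \(\{\pm\bar\beta\}\) and \(\{\pm1/4\}\). Each complement is a double cover of a plane, branched at the images of the four points of \(E[2]\). It retracts by deformation onto the preimage of three arcs joining the image of \(0\) to the other branch points. So \(\Gamma_j\) is generated by three symmetric classes.

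Let \(\chi:\Gamma_j\to\Z\) be the real part of the map to \(\pi_1(E)=\Z[i]\). There is a symmetric class \(a_j\in\Gamma_j\) with \(\chi(a_j)=1\): take a path from \(0\) to \(1/2\) in \(\C\) avoiding the preimages of the punctures, and extend it to an odd map. We have
\[\pi_1(A_N^\circ,0)=\Gamma:=\{(\gamma_1,\gamma_2,\gamma_3)\in\Gamma_1\times\Gamma_2\times\Gamma_3\mid\textstyle\sum_j\chi(\gamma_j)\equiv0\bmod N\},\]
and a symmetric loop with class in \(\Gamma\) lifts to a symmetric loop in \(A_N^\circ\). Let \(\Gamma'\subseteq\Gamma\) be the subgroup generated by symmetric classes. For \(j\neq l\), the homomorphism
\[s_{jl}:\Gamma_j\longrightarrow\Gamma,\qquad\gamma\longmapsto\gamma\cdot a_l^{-\chi(\gamma)}\]
preserves symmetric classes, so its image lies in \(\Gamma'\). After multiplication by elements in the images of \(s_{13}\) and \(s_{23}\), any element of \(\Gamma\) becomes an element \(\gamma\in\Gamma_3\) with \(N\mid\chi(\gamma)\). Then \(\gamma=s_{31}(\gamma)\cdot a_1^{\chi(\gamma)}\) lies in \(\Gamma'\). Hence \(\Gamma'=\Gamma\).

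Now choose as base point of \(X_N^\circ\) a fixed point of \(\iota\) over \(0\). Every symmetric loop in \(A_N^\circ\) lifts to a symmetric loop in \(X_N^\circ\). Indeed, its first half ends at a point of \(A_N[2]\), over which the fibre is connected and contains a fixed point. The fundamental group of the fibre over \(0\) is generated by linear loops, which are symmetric. So \(\pi_1(X_N^\circ)\) is generated by symmetric classes, and so is its quotient \(\pi_1(X_N)\).

The map \(\pi_1(X_N)\to\pi_1(X_N/\iota)\) is surjective since the base point is fixed \cite[II.6]{Br}. It kills symmetric loops, whose images factor through an interval. So \(X_N/\iota\) is simply connected. This space is obtained from \(W_N\) by collapsing each of the simply connected submanifolds \(\Theta_j\) to a point, which does not change the fundamental group.
\end{proof}

\begin{lemma}\label{constant}
The graded group \(\H^*(X_N,\Z)\) does not depend on \(N\) up to isomorphism, and the order of the torsion subgroup of \(\H^*(W_N,\Z)\) is bounded independently of \(N\).
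\end{lemma}
\begin{proof}
The projections of \(\Lambda_N\) to the first two factors \(\Z[i]^2\) and to the last factor \(\Z[i]\) are both surjective. So \(A_N\to E^2\) and \(A_N\to E\) are split surjections of real Lie groups, and we get \(G\)-equivariant diffeomorphisms
\begin{align*}
Y_N/E[2]&=(C\times\overline C)\times_{E^2}A_N\cong C\times\overline C\times(S^1)^2,\\
Y_N/E[m]&=D\times_EA_N\cong D\times(S^1)^4.
\end{align*}
By Proposition \ref{twist}, \(\H^*(X_N,\Z[1/2])\) and \(\H^*(X_N,\Z[1/m])\) are independent of \(N\). These two localizations determine a finitely generated abelian group, so the first claim follows. It then holds for \(\widetilde X_N\) as well.

Since \(\kappa_*\kappa^*=2\), the exponent of the torsion of \(\H^*(W_N,\Z)\) is bounded, and \(b(W_N,\F_p)\leq b(\widetilde X_N,\F_p)\) for odd \(p\). Put \(\Theta=\cup_j\Theta_j\). With coefficients in \(\F_2\), we have the Smith exact sequence \cite[III.3]{Br}
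\[\H_{i+1}(W_N,\Theta)\longrightarrow\H_i(W_N,\Theta)\oplus\H_i(\Theta)\longrightarrow\H_i(\widetilde X_N).\]
Descending induction on \(i\) shows that \(b(W_N,\F_2)\) is bounded too. So the torsion subgroup has bounded exponent and a bounded number of generators.
\end{proof}

We now use the following theorem of Sullivan (\cite[\S\S12-13]{S}, see also \cite{KT}). Simply connected compact K\"ahler manifolds of complex dimension at least three, with a given integral cohomology ring and given Pontryagin classes in it, fall into finitely many diffeomorphism types.

\begin{proposition}\label{finite}
The manifolds \(W_N\) fall into finitely many diffeomorphism types.
\end{proposition}
\begin{proof}
The quotient map \(X_N\to X_N/G=E\times A_N\) has degree \(2m^2\). It is an isomorphism on rational cohomology, because \(G\) acts through the connected group \(E\), and it carries \(\iota\) to \(-1\). We identify \(E\times A_N\) with \(\R^8/\Z^8\) as an oriented Lie group.

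For an integral class \(u\) of positive even degree on this torus, let \(\hat u\in\H^*(W_N,\Z)\) be the image under \(\kappa_*\) of its pull-back to \(\widetilde X_N\). Then \(\kappa^*\hat u\) is twice this pull-back in rational cohomology. Let \(\theta_j\) be the class of \(\Theta_j\). The algebra \(\H^*(W_N,\Q)=\H^*(\widetilde X_N,\Q)^\iota\) has a basis consisting of \(1\), the classes \(\theta_j,\theta_j^2,\theta_j^3\), and the classes \(\hat u\) for \(u\) in the standard basis. The product is determined by
\[\hat u\hat v=2\widehat{uv},\qquad\hat u\theta_j=0,\qquad\theta_j\theta_l=0\ \ (j\neq l),\qquad\int\theta_j^4=-8,\qquad\int\hat u=2m^2\int u.\]
So the algebras \(\H^*(W_N,\Q)\), with their integration maps, are all identified with a single algebra \(\mathcal{H}\). The image \(L_N\subseteq\mathcal{H}\) of integral cohomology contains the lattice \(L\) spanned by the above basis. It is therefore contained in the dual lattice of \(L\) for the Poincar\'e pairing. Hence there are finitely many possibilities for the subring \(L_N\).

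The complement of \(\Theta\) has a finite \'etale cover which is \'etale over the product of curves \(E\times C\times\overline C\times D\). So the rational class \(p_1(W_N)\) vanishes on this complement, and by the Gysin sequence it is a linear combination of the \(\theta_j^2\). If \(\ell\) is the hyperplane class of \(\Theta_j\), then \(p_1(W_N)\) restricts to \(4\ell^2+(-2\ell)^2=8\ell^2\), while \(\theta_j^2\) restricts to \(4\ell^2\). Thus \(p_1(W_N)=2\sum_j\theta_j^2\) in \(\mathcal{H}\). By Hirzebruch's signature theorem, \(p_2(W_N)\in\mathcal{H}\) is also independent of \(N\).

By Lemma \ref{constant}, there are finitely many possibilities for the graded group \(H=\H^*(W_N,\Z)\). Two products on \(H\) which induce the same product on \(H/H_{\mathrm{tors}}=L_N\) differ by an element of the finite group \(\mathrm{Hom}(H\otimes H,H_{\mathrm{tors}})\). Moreover, each rational Pontryagin class has finitely many integral lifts. So the ring \(\H^*(W_N,\Z)\) with its Pontryagin classes takes finitely many values up to isomorphism. We conclude by Proposition \ref{pi1} and Sullivan's theorem.
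\end{proof}

\subsection{The real locus}

\begin{proposition}\label{seifert}
The manifold \(W_N(\R)\) has a connected component \(Z_N\) with
\[\H_1(Z_N,\Z[1/2])\cong\Z[1/2]\oplus(\Z/m)^{N-1}.\]
\end{proposition}
\begin{proof}
On \(E(\R)\), the inequality \(\wp\geq\wp(1/4)\) holds exactly on the arc \(I=[-1/4,1/4]\). So \(O=D(\R)\) is a circle lying over \(I\). A fixed point of \(\iota\) in \(O\) would lie over \(0\). But \(\iota\) exchanges the two points over \(0\), at which \(e_3w\) takes the values \(\pm1\). Hence \(\iota\) acts freely on \(O\).

The real points of \(C\times\overline C\times D\) form the space \(C(\C)\times O\), which lies over \(\{(e,\bar e,s)\mid e\in E(\C),s\in I\}\). Put \(E_N=\C/(N\Z+i\Z)\). As \(N\) is odd, the map \((e,s)\mapsto(e,\bar e,s)\) embeds \(E_N\times I\) in \(A_N(\R)\). By comparing degrees, its image is the full preimage of the previous set in \(A_N(\C)\). Therefore
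\[Y_N(\R)=C_N\times O,\qquad C_N=C(\C)\times_{E(\C)}E_N.\]
Here \(C_N\to E_N\) is a cyclic cover of degree \(m\), totally ramified over \(2N\) points and unramified elsewhere. The element \(g_{1,0}\) acts on \(C_N\) as a generator of the covering group, and it acts trivially on \(O\).

By Proposition \ref{twist}, \(T(C_N)\times O\) is a component of \(X_N(\R)\). The involution \(\iota\) acts on it diagonally and freely. The map from \(X_N\) to \(W_N\) is defined and \'etale away from the fixed points, so
\[Z_N=(T(C_N)\times O)/\iota\]
is a connected component of \(W_N(\R)\).

From now on we invert \(2\), so that taking \(\iota\)-coinvariants is exact. The group \(\H_1(Z_N)\) is the group of coinvariants of \(\H_1(T(C_N))\oplus\H_1(O)\), and the second summand contributes \(\Z[1/2]\). The action of \(\R/\Z\) makes \(T(C_N)\) a Seifert manifold, whose base orbifold is the torus \(E_N\) with \(2N\) cone points of order \(m\). The involution reverses the general fibre. So the coinvariants of \(\H_1(T(C_N))\) are those of its quotient by the class of this fibre, which is the orbifold homology group \(\H_1^{\mathrm{orb}}\) of the base. There is an exact sequence
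\[0\longrightarrow(\Z/m)^{2N}/(1,\dots,1)\longrightarrow\H_1^{\mathrm{orb}}\longrightarrow\H_1(E_N)\longrightarrow0,\]
whose first term is generated by small positive loops around the cone points. The involution acts by \(-1\) on \(\H_1(E_N)\). It preserves the orientation of \(E_N\) and exchanges the cone points in pairs, since \(\beta\neq-\beta\). So the coinvariants are \((\Z/m)^N/(2,\dots,2)\cong(\Z/m)^{N-1}\).
\end{proof}

\begin{theorem}\label{manifold}
For every odd \(m\geq3\), there is a closed simply connected smooth \(8\)-manifold \(\mathcal{M}\) with the following property. For every \(r\), there is a fourfold \(W\) such that \(W(\C)\) is diffeomorphic to \(\mathcal{M}\), the group \((\Z/m)^r\) is a direct summand of both \(\H_1(W(\R),\Z)\) and \(\CHt^2(W)\), and \((\Z/\mathbf{m}[1])^r\) is a direct summand of \(\Z(W)\).
\end{theorem}
\begin{proof}
By Propositions \ref{pi1} and \ref{finite}, some simply connected manifold \(\mathcal{M}\) is diffeomorphic to \(W_N(\C)\) for infinitely many odd \(N\). Choose such an \(N>r\) and apply Propositions \ref{seifert} and \ref{mw}.
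\end{proof}

\begin{corollary}
Let \(p\) be an odd prime and \(n\geq4\). For varieties \(X\) of dimension \(n\), no function of the diffeomorphism type of \(X(\C)\) bounds \(b(X(\R),\F_p)\). The same is true for the number of generators of the fundamental groups of the components of \(X(\R)\), and for the least number of critical points of a Morse function on \(X(\R)\).
\end{corollary}
\begin{proof}
Take \(m=p\) and \(X=W_N\times\PP^{n-4}\). Each of the three quantities is at least \(\dim\H_1(Z_N,\F_p)=N\).
\end{proof}

\begin{remark}
Real curves and surfaces have no odd torsion in their homology, so \eqref{ST} bounds all their Betti numbers. Three questions are not settled here: the case of threefolds, whether \(\mathcal{M}\) can be chosen independently of \(m\), and whether the fixed Chow motive in Theorem \ref{universal} can be chosen to be Tate.
\end{remark}

\begin{thebibliography}{99}
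\bibitem{A} M. F. Atiyah, {\it Thom complexes}, Proc. London Math. Soc. (3) 11 (1961), 291-310.
\bibitem{B} T. Bachmann, {\it Motivic and real \'etale stable homotopy theory}, Compositio Math. 154 (2018), 883-917.
\bibitem{BCDFO} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel, P. A. \O stv\ae r, {\it Milnor-Witt motives}, arXiv:2004.06634.
\bibitem{Br} G. E. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{CP} S. Choi, H. Park, {\it On the cohomology and their torsion of real toric objects}, arXiv:1311.7056.
\bibitem{CK} M. Corr\^ea, J. Koll\'ar, {\it Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.
\bibitem{CKSW} M. Corr\^ea, J. Koll\'ar, S. Schreieder, B. Wang, {\it Invisible singularities in complex algebraic geometry}, arXiv:2608.10973.
\bibitem{DJL} O. Debarre, Z. Jiang, M. Lahoz, {\it Rational cohomology tori}, with an appendix by W. Sawin, Geom. Topol. 21 (2017), 1095-1130.
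\bibitem{DK} A. Degtyarev, V. Kharlamov, {\it Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000), 735-814.
\bibitem{DFM} A. Dubouloz, G. Freudenburg, L. Moser-Jauslin, {\it Smooth rational affine varieties with infinitely many real forms}, J. Reine Angew. Math. 771 (2021), 215-226.
\bibitem{FY} J. Fasel, N. Yang, {\it On Tate Milnor-Witt motives}, arXiv preprint (2023).
\bibitem{J} L. Jones, {\it The converse to the fixed point theorem of P. A. Smith: I}, Ann. of Math. 94 (1971), 52-68.
\bibitem{KT} M. Kreck, G. Triantafillou, {\it On the classification of manifolds up to finite ambiguity}, Canad. J. Math. 43 (1991), 356-370.
\bibitem{Ma} Yu. I. Manin, {\it Correspondences, motifs and monoidal transformations}, Math. USSR-Sb. 6 (1968), 439-470.
\bibitem{Mi} J. Milnor, {\it On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275-280.
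\bibitem{SW} S. Schreieder, B. Wang, {\it Zeros of one-forms and the topology of algebraic maps}, arXiv:2607.15102.
\bibitem{S} D. Sullivan, {\it Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269-331.
\bibitem{T} R. Thom, {\it Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 255-265.
\end{thebibliography}
\end{document}
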